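\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\de}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathsf{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Commuting evolution families]{Commuting evolution families and the identity principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bracci, Contreras and D\'{\i}az-Madrigal proved that the elements of
an evolution family of the unit disc commute exactly when its Herglotz
vector field has the form $g(t)F(z)$. We give a short proof based on
the identity principle and on uniqueness for ordinary differential
equations. The argument also shows that every reversing evolution
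family is commuting, which answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

Loewner's method \cite{Loewner} studies univalent maps by generating
them from a non-autonomous differential equation. In the general form
given to it by Bracci, Contreras and D\'{\i}az-Madrigal \cite{BCM1},
which covers both the radial and the chordal theory, the equation is
\[
\frac{\de\vp_{s,t}(z)}{\de t}=G(\vp_{s,t}(z),t),\qquad \vp_{s,s}(z)=z.
\]
Here $G$ is a Herglotz vector field on the unit disc $\D$
(Definition \ref{DH}), and the maps $\vp_{s,t}$ make up its evolution
family (Definition \ref{DE}).

If $G$ is independent of time, these maps belong to a one-parameter
semigroup and so commute with one another. The same authors found all
the fields whose evolution family is commuting. They are the
{\sl splitting} fields $G(z,t)=g(t)F(z)$, where $F$ is an infinitesimal
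generator and $g$ is complex valued (Definition \ref{DS}).

\begin{theorem}[{\cite[Theorem 1.1]{BCM}}]\label{main}
A Herglotz vector field of order $d\in[1,+\infty]$ is splitting if and
only if its evolution family is commuting.
\end{theorem}

The only earlier proof we know of is the one in \cite{BCM}. To show
that a splitting field has a commuting family, it builds a Loewner
chain from the K\"onigs function of $F$, with two cases according to
the position of the Denjoy-Wolff point, and applies the theory of the
Loewner-Kufarev PDE from \cite{CDG1}. For the converse, it first shows
that $(\vp_{t,t+h}-\id)/h\to G(\cdot,t)$ locally uniformly for almost
every $t$, using normal families and a differentiability theorem from
\cite{BCM1}. The product formula for semigroups then transfers
commutativity to the semigroups generated by the fields $G(\cdot,t)$,
and the conclusion comes from the vanishing of their Lie brackets.

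The purpose of this note is to prove Theorem \ref{main} without any of
these tools. If $G$ is splitting, then in a suitable local coordinate
the maps $\vp_{s,t}$ over short time intervals are translations, and so
they commute. If the family is commuting, one differentiation shows
that almost every field $X=G(\cdot,t)$ solves the linear equations
\[
X\circ\vp_{0,u}=\vp_{0,u}'\,X .
\]
A solution that vanishes at the initial point of a non-constant
trajectory vanishes along that trajectory, hence identically. Thus any
two solutions are proportional, and $G$ is splitting. The details are
in Theorems \ref{first} and \ref{second}. From Loewner theory we take
only the definitions and the existence of the evolution family, which
the statement itself presupposes.

Several ingredients have precedents. Straightening a vector field near
a regular point, and differentiating a commutation relation to get an
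invariant field, are classical for autonomous flows (see, {\sl e.g.},
\cite[Chapter 9]{Lee}). Elin, Levenshtein, Shoikhet and Tauraso
\cite{ELST} showed that two semigroups of the disc commute exactly when
their generators are proportional. Closest to our argument is
\cite[Section 5]{BCM}. The invariance equation appears there in Lemma
5.8, and in Proposition 5.9 the quotient of two invariant fields is
shown to be constant by following the iterates of a single map to its
Denjoy-Wolff point. That step needs control of the quotient at this
point, which may lie on the boundary. Our observation is that a
continuous trajectory can replace the discrete orbit, so that the
identity principle applies inside the disc.

For this reason the proof works under a weaker hypothesis. A family is
called {\sl reversing} in \cite{BCM} if its composition law also holds
in the opposite order (Definition \ref{DR}). Such families are shown
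there to be commuting under additional assumptions on the dynamical
type or on boundary regularity \cite[Theorems 5.6 and 5.10]{BCM}, and
the paper ends by asking whether a non-commuting one exists. The
remaining case involves parabolic maps of positive hyperbolic step,
whose centralizers need not be abelian (see \cite{CDG2}). In Section
\ref{rever} we prove that every reversing family is commuting. We are
not aware of an earlier answer to this question.

\section{Preliminaries}

\subsection{Loewner theory}
We follow the terminology of \cite{BCM1} and \cite{BCM}. A holomorphic
function $F:\D\to\C$ is an {\sl infinitesimal generator} if for each
$z\in\D$ the problem $\dot x=F(x)$, $x(0)=z$, has a solution
$x:[0,+\infty)\to\D$. Dots denote derivatives in time and primes denote
complex derivatives. Fix $d\in[1,+\infty]$.

\begin{definition}\label{DH}
Let $G:\D\times[0,+\infty)\to\C$ and write $G_t:=G(\cdot,t)$. We call
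$G$ a {\sl Herglotz vector field of order $d$} when:
\begin{enumerate}
\item[H1.] $G(z,\cdot)$ is measurable for each $z\in\D$;
\item[H2.] $G_t$ is holomorphic for each $t\geq0$;
\item[H3.] given a compact set $K\subset\D$ and $T>0$, some
$k\in L^d([0,T])$ satisfies $\max_K|G_t|\leq k(t)$ for almost every
$t\in[0,T]$;
\item[H4.] $G_t$ is an infinitesimal generator for almost every $t$.
\end{enumerate}
\end{definition}

\begin{definition}\label{DS}
Such a field is {\sl splitting} when there are an infinitesimal
generator $F$ and $g\in L^d_{\rm loc}([0,+\infty),\C)$ with
$G_t=g(t)F$ for almost every $t$.
\end{definition}

\begin{remark}\label{line}
Suppose that almost all the $G_t$ lie in one complex vector space of
dimension at most one. Then $G$ is splitting. This is clear if
$G_t\equiv0$ for almost every $t$. Otherwise, by H4, the space contains
a generator $F=G_{t_0}\not\equiv0$. Choose $z_1$ with $F(z_1)\neq0$ and
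put $g(t):=G(z_1,t)/F(z_1)$. Then $G_t=g(t)F$ for almost every $t$, and
$g\in L^d_{\rm loc}$ by H1 and H3.
\end{remark}

\begin{definition}\label{DE}
Holomorphic maps $\vp_{s,t}:\D\to\D$, $0\leq s\leq t<+\infty$, form an
{\sl evolution family of order $d$} when:
\begin{enumerate}
\item[EF1.] $\vp_{s,s}=\id$;
\item[EF2.] $\vp_{s,t}=\vp_{u,t}\circ\vp_{s,u}$ whenever $s\leq u\leq t$;
\item[EF3.] given $z\in\D$ and $T>0$, some non-negative
$k\in L^d([0,T])$ satisfies
$|\vp_{s,t}(z)-\vp_{s,u}(z)|\leq\int_u^t k$ whenever
$s\leq u\leq t\leq T$.
\end{enumerate}
The family is {\sl commuting} when any two of its elements commute
under composition.
\end{definition}

By \cite[Theorem 1.1]{BCM1}, each Herglotz vector field $G$ of order
$d$ determines exactly one evolution family of order $d$ such that, for
each $s\geq0$ and $z\in\D$,
\begin{equation}\label{ode}
\frac{\de\vp_{s,t}(z)}{\de t}=G_t(\vp_{s,t}(z))
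\qquad\text{for almost every } t\geq s.
\end{equation}
This is the evolution family of $G$. We allow the exceptional set in
\eqref{ode} to depend on $s$ and $z$. For the rest of the paper, $G$ is
a Herglotz vector field of order $d$ and $(\vp_{s,t})$ is its evolution
family.

\subsection{Trajectories}
A {\sl trajectory} is an absolutely continuous curve $x:[s,t]\to\D$
with $\dot x(u)=G_u(x(u))$ for almost every $u$. By EF3 and
\eqref{ode}, each curve $u\mapsto\vp_{s,u}(z)$ is a trajectory. We
record two standard facts.

\begin{remark}\label{unique}
Two trajectories $x,y$ on $[s,t]$ that agree at one time agree at all
times. Indeed, both lie in a closed disc contained in $\D$. Condition
H3 on a slightly larger disc and the Cauchy estimates give
$|\dot x-\dot y|\leq\ell\,|x-y|$ almost everywhere, with
$\ell\in L^1([s,t])$, and Gronwall's inequality applies in both
directions of time. In particular, every $\vp_{s,t}$ is injective.
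\end{remark}

\begin{remark}\label{rest}
Let $0\leq b\leq+\infty$. If $\vp_{0,t}=\id$ for all $t\in[0,b)$, then
$G_t\equiv0$ for almost every $t\in[0,b)$. Indeed, by \eqref{ode}, for
almost every such $t$ the holomorphic function $G_t$ vanishes at all
the points $1/n$, $n\geq2$.
\end{remark}

\section{Splitting Herglotz vector fields}

We begin with the ``only if'' part of Theorem \ref{main}.

\begin{theorem}\label{first}
If $G$ is splitting, then $(\vp_{s,t})$ is commuting.
\end{theorem}

\begin{proof}
Let $G_t=g(t)F$ for almost every $t$. If $F\equiv0$, every $\vp_{s,t}$
is the identity. Otherwise take $z_0$ with $F(z_0)\neq0$. Inverting the
local primitive of $1/F$ that vanishes at $z_0$, we obtain $r>0$ and a
univalent map $\sigma:\{|w|<3r\}\to\D$ with $\sigma'=F\circ\sigma$.

Call an interval $[s,t]$ {\sl short} if $\int_s^t|g|<r$. For such an
interval and $|w|<2r$, the curve $u\mapsto\sigma(w+\int_s^u g)$ is
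defined on $[s,t]$, starts at $\sigma(w)$, and is a trajectory by the
chain rule. By Remark \ref{unique},
\[
\vp_{s,t}(\sigma(w))=\sigma\Big(w+\int_s^t g\Big).
\]
Hence, if $[s,t]$ and $[p,q]$ are short and $|w|<r$, both
$\vp_{s,t}\circ\vp_{p,q}$ and $\vp_{p,q}\circ\vp_{s,t}$ send
$\sigma(w)$ to $\sigma(w+\int_s^t g+\int_p^q g)$. These two maps agree
on an open set, and therefore on $\D$.

Since $g$ is locally integrable, every compact interval can be cut into
finitely many short ones. By EF2, every element of the family is then a
composition of maps belonging to short intervals. As those maps commute
with one another, so do their compositions.
\end{proof}

\section{Commuting evolution families}

Let $\psi:\D\to\D$ be holomorphic. A holomorphic vector field
$X:\D\to\C$ is {\sl $\psi$-invariant} if
\[
X\circ\psi=\psi'X.
\]
For $a\geq0$, let $V_a$ be the complex vector space of the holomorphic
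vector fields that are $\vp_{0,u}$-invariant for every rational
$u\in[0,a]$. We use rational times so that only countably many null
sets have to be discarded.

The first lemma produces invariant fields, and the second shows that
there are few of them.

\begin{lemma}\label{invariant}
Let $s\geq0$, and let $\psi:\D\to\D$ be a holomorphic map that commutes
with $\vp_{s,t}$ for all $t\geq s$. Then $G_t$ is $\psi$-invariant for
almost every $t\geq s$.
\end{lemma}

\begin{proof}
Fix $z\in\D$ and differentiate
$\psi(\vp_{s,t}(z))=\vp_{s,t}(\psi(z))$ in $t$. By \eqref{ode}, for
almost every $t\geq s$,
\[
\psi'(\vp_{s,t}(z))\,G_t(\vp_{s,t}(z))
=G_t\big(\vp_{s,t}(\psi(z))\big)
=G_t\big(\psi(\vp_{s,t}(z))\big).
\]
Apply this to $z=1/n$, $n\geq2$. For almost every $t\geq s$, the
holomorphic function $G_t\circ\psi-\psi'G_t$ then vanishes at all the
points $\vp_{s,t}(1/n)$. These points are distinct by Remark
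\ref{unique} and converge to $\vp_{s,t}(0)\in\D$, so the function is
identically zero.
\end{proof}

\begin{lemma}\label{dimension}
If $\vp_{0,a}\neq\id$, then $\dim V_a\leq1$.
\end{lemma}

\begin{proof}
Choose $z_0$ with $\vp_{0,a}(z_0)\neq z_0$. It suffices to show that
the linear functional $X\mapsto X(z_0)$ is injective on $V_a$. If
$X\in V_a$ and $X(z_0)=0$, then
\[
X(\vp_{0,u}(z_0))=\vp_{0,u}'(z_0)X(z_0)=0
\]
for every rational $u\in[0,a]$. By continuity, $X$ vanishes along the
whole curve $[0,a]\ni u\mapsto\vp_{0,u}(z_0)$. This curve is continuous
and not constant, so $X\equiv0$ by the identity principle.
\end{proof}

We can now complete the proof of Theorem \ref{main}.

\begin{theorem}\label{second}
If $(\vp_{s,t})$ is commuting, then $G$ is splitting.
\end{theorem}

\begin{proof}
If $\vp_{0,a}=\id$ for all $a$, then $G_t\equiv0$ for almost every $t$
by Remark \ref{rest}, and we are done. Otherwise fix $a$ with
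$\vp_{0,a}\neq\id$. Lemma \ref{invariant}, applied with $s=0$ and
$\psi=\vp_{0,u}$ for each rational $u\in[0,a]$, gives $G_t\in V_a$ for
almost every $t\geq0$. By Lemma \ref{dimension} and Remark \ref{line},
$G$ is splitting.
\end{proof}

\section{Reversing evolution families}\label{rever}

The same two lemmas answer the question at the end of \cite{BCM}.

\begin{definition}[{\cite[Definition 5.1]{BCM}}]\label{DR}
The family $(\vp_{s,t})$ is {\sl reversing} when, in addition to EF2,
one has $\vp_{s,t}=\vp_{s,u}\circ\vp_{u,t}$ whenever
$0\leq s\leq u\leq t$.
\end{definition}

\begin{theorem}\label{reversing}
These four conditions are equivalent:
\begin{enumerate}
\item $G$ is splitting;
\item $(\vp_{s,t})$ is commuting;
\item $(\vp_{s,t})$ is reversing;
\item $\vp_{0,u}$ commutes with $\vp_{u,t}$ whenever $0\leq u\leq t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{first} gives (1)$\Rightarrow$(2), and
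(2)$\Rightarrow$(3)$\Rightarrow$(4) follow from EF2.

Assume (4). Lemma \ref{invariant}, with $s=u$ and $\psi=\vp_{0,u}$,
shows that $G_t$ is $\vp_{0,u}$-invariant for almost every $t\geq u$.
Discarding one null set for each rational $u\geq0$, we get
\begin{equation}\label{past}
G_t\in V_t\qquad\text{for almost every } t\geq0.
\end{equation}

Let $A:=\{a\geq0:\vp_{0,a}\neq\id\}$. If $A$ is empty, (1) follows from
Remark \ref{rest}. Otherwise put $b:=\inf A$ and
$V:=\bigcup_{a\in A}V_a$. The spaces $V_a$ decrease as $a$ increases,
so any two elements of $V$ lie in a common $V_a$ with $a\in A$. By
Lemma \ref{dimension}, $V$ is therefore a vector space of dimension at
most one.

For each $t>b$ there is $a\in A$ with $a<t$, so that
$V_t\subseteq V_a\subseteq V$. Thus \eqref{past} gives $G_t\in V$ for
almost every $t>b$. For almost every $t<b$ we have $G_t=0\in V$ by
Remark \ref{rest}. Remark \ref{line} now gives (1).
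\end{proof}

\begin{thebibliography}{9}

\bibitem{BCM1}
F. Bracci, M. D. Contreras and S. D\'{\i}az-Madrigal,
{\sl Evolution families and the Loewner equation I: the unit disc},
J. Reine Angew. Math. {\bf 672} (2012), 1--37; arXiv:0807.1594.

\bibitem{BCM}
F. Bracci, M. D. Contreras and S. D\'{\i}az-Madrigal,
{\sl Semigroups versus evolution families in the Loewner theory},
arXiv:0907.4324 (2009). All references are to this version.

\bibitem{CDG1}
M. D. Contreras, S. D\'{\i}az-Madrigal and P. Gumenyuk,
{\sl Loewner chains in the unit disk},
Rev. Mat. Iberoam. {\bf 26} (2010), 975--1012.

\bibitem{CDG2}
M. D. Contreras, S. D\'{\i}az-Madrigal and P. Gumenyuk,
{\sl Simultaneous linearization and centralizers of parabolic self-maps
II: positive hyperbolic step}, arXiv:2607.19527 (2026).

\bibitem{ELST}
M. Elin, M. Levenshtein, D. Shoikhet and R. Tauraso,
{\sl Rigidity of holomorphic generators and one-parameter semigroups},
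arXiv:math/0512482 (2005).

\bibitem{Lee}
J. M. Lee, {\sl Introduction to Smooth Manifolds}, second edition,
Graduate Texts in Mathematics 218, Springer, New York, 2013.

\bibitem{Loewner}
K. L\"owner,
{\sl Untersuchungen \"uber schlichte konforme Abbildungen des
Einheitskreises. I}, Math. Ann. {\bf 89} (1923), 103--121.

\end{thebibliography}

\end{document}
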